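\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\s}{\mathfrak s}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\scal}{\operatorname{scal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[The $\bar\mu$--invariant of plumbed rational homology spheres]
{The $\bar\mu$--invariant of plumbed rational homology spheres and the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

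\begin{abstract}
We express the $\bar\mu$--invariant of an arbitrary plumbed rational homology sphere, with any spin structure, through the $\eta$--invariants of the metrics obtained by shrinking the orbits of its local circle and torus actions. This extends a formula of Ruberman and Saveliev beyond Seifert fibered manifolds, and comes with an index vanishing theorem for plumbings along general graphs. For manifolds with a circle action, we also find sharp bounds under which the formula holds for every invariant metric.
\end{abstract}

\maketitle

\section{Introduction}

Neumann \cite{N} and Siebenmann \cite{Sb} lifted the Rohlin invariant of a plumbed rational homology sphere $Y$ with spin structure $\s$ to a number $\bar\mu(Y,\s)\in\frac18\Z$. Its definition is combinatorial, and many of its applications rest on analytic descriptions. For instance, Saveliev \cite{Sav} identified it, up to sign, with the Fukumoto--Furuta invariant of a bounding orbifold, and Dai \cite{Dai} with Manolescu's $\beta$--invariant for negative definite graphs with at most one bad vertex.

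Ruberman and Saveliev \cite{RS} found a description in terms of the Riemannian geometry of $Y$. Starting from Nicolaescu's calculations \cite{Nic1,Nic2} and using Dedekind--Rademacher reciprocity, they proved that
\begin{equation}\label{E:main}
\frac12\,\eta_{\Dir}(Y,\s)+\frac18\,\eta_{\Sign}(Y)=-\bar\mu(Y,\s)
\end{equation}
for Seifert fibered integral homology spheres with their Thurston geometry. (The fibers must not be too long; see Section \ref{S:seifert}.) Ue \cite{Ue1} treated the corresponding relation for spin Seifert rational homology spheres with orientable base; see also \cite[Section 3]{Ue2} for spherical manifolds. Baraglia and Hekmati \cite{BH} recently computed the $\eta$--invariants of Seifert manifolds over $\R P^2$, for all spin$^c$ structures. All of this work depends on a global Seifert fibration.

We will prove \eqref{E:main} for all plumbed rational homology spheres. Such a manifold has a \emph{graph structure}, that is, a decomposition into Seifert fibered pieces and necks $I\times T^2$. An \emph{adapted pair} $(g,h)$ consists of a metric $g$ invariant under the local circle and torus actions, and a nonnegative tensor $h$ which measures lengths transverse to their orbits. Precise definitions are in Section \ref{S:eta}.

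\begin{theorem}\label{T:main}
Let $Y$ be an oriented rational homology sphere with any graph structure, any spin structure $\s$, and any adapted pair $(g,h)$. For all sufficiently small $\e>0$, the Dirac operator of the metric $g_\e=h+\e^2g$ is invertible, and \eqref{E:main} holds for $g_\e$.
\end{theorem}

There is no assumption of definiteness or irreducibility, and no restriction on the number of bad vertices. The pieces may have exceptional fibers and non-orientable bases. A graph structure without necks is a Seifert fibration, and in that case we recover the theorem of \cite{RS}.

The vanishing theorem \cite[Theorem 1.2]{RS} extends further, to boundaries which need not be rational homology spheres. Let $X$ be a plumbing of disk bundles over closed oriented surfaces $S_v$ along a connected graph without loops. Cycles in the graph and positive genera are allowed. A spin structure $\s$ on $\p X$ fails to extend across some of the $S_v$. We call these the Wu surfaces, and their sum $w\in H_2(X;\Z)$ the Wu class.

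\begin{theorem}\label{T:dirac}
Suppose that the Wu surfaces are disjoint spheres, as they always are for a tree of spheres. Give $X$ a metric which is a product near the boundary and restricts there to $g_\e$, where $(g,h)$ is adapted to the plumbing and $\e$ is small. Let $D^+_L(X)$ be the spin$^c$ Dirac operator extending the spin Dirac operator of $\s$, with $c_1(L)$ dual to $w$. Then its Atiyah--Patodi--Singer index is zero. If $\p X$ is a rational homology sphere, $(g,h)$ may be adapted to any graph structure on $\p X$.
\end{theorem}

When there is a global circle action, the smallness condition can be made explicit. Call a circle action \emph{even} if it lifts to the spin structure, and \emph{odd} otherwise.

\begin{theorem}\label{T:seifert}
Let $Y$ be a spin rational homology sphere with an effective fixed point free action of $\R/2\pi\Z$ generated by $K$, and let $g$ be any invariant metric. Write $|K|^{-2}g=\omega^2+k$, where $\omega$ is a connection form and $k$ a metric on the base orbifold $B$, and let $d\omega=F\vol_k$. Assume that
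\begin{alignat*}{2}
&\sup|F|<2 &&\quad\text{if the action is odd},\\
&\sup|F|<4\quad\text{and}\quad\int_BF^2\vol_k<64\pi&&\quad\text{if the action is even}.
\end{alignat*}
Then the Dirac operator of $g$ is invertible and \eqref{E:main} holds for $g$. Both conclusions can fail if equality is allowed in any one of the three inequalities.
\end{theorem}

The proofs use no Dedekind sums, but they draw on several known ideas. The metrics $g_\e$ are a version of the collapse of Cheeger and Gromov \cite{CG}; the limit of $\eta_{\Sign}$ under such collapse was studied by Rong \cite{Rong}. The splitting of the Dirac operator along a circle action is due to Ammann and B\"ar \cite{AB,A}; see also \cite{Nic1}. Localizing an index by means of tori without harmonic spinors is an idea of Fujita, Furuta and Yoshida \cite{FFY}. Cutting out the Wu spheres is familiar from the orbifold constructions in \cite{Sav}. Finally, the handle attachment theorem of Dahl and Gro{\ss}e \cite{DG} provides \emph{some} metric with vanishing index on a spin plumbing. In Theorem \ref{T:main}, by contrast, the metric is prescribed on $Y$ without reference to a bounding manifold.

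Sections \ref{S:eta} and \ref{S:mu} contain the definitions. In Section \ref{S:est} we prove invertibility, and in Section \ref{S:moves} we show that the left hand side of \eqref{E:main} survives three moves which turn any graph structure into that of a plumbing. Section \ref{S:plumb} evaluates it for plumbings. Theorems \ref{T:main} and \ref{T:dirac} are deduced in Section \ref{S:proofs}, and Theorem \ref{T:seifert} in Section \ref{S:seifert}.

\section{The $\eta$--invariants}\label{S:eta}

Let $Y$ be a closed oriented 3-manifold with a spin structure $\s$. For a metric $G$ on $Y$, write $D$ for the Dirac operator and set
\[
\Phi(G)=\frac12\,\eta_{\Dir}(Y,\s,G)+\frac18\,\eta_{\Sign}(Y,G).
\]
We use the sign conventions of \cite{RS}. Thus, if $D$ is invertible and $Y$ bounds a compact spin manifold $Z$ whose metric is a product near $Y$, the index theorem of \cite{APS} gives
\begin{equation}\label{E:aps}
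\Phi(G)=-\ind D^+(Z)-\frac18\,\sign(Z).
\end{equation}
Along a smooth path of metrics with invertible $D$, the function $\Phi$ is continuous with values in $\frac18\Z$, hence constant. In particular, conformal changes preserve both the invertibility of $D$ and, given invertibility, the value of $\Phi$.

Let $T^2=\R^2/2\pi\Z^2$. A \emph{neck} in $Y$ is an embedded copy of $I\times T^2$, where $I$ is a compact interval of positive length with coordinate $t$, and where the product coordinates extend to a neighborhood. We also allow \emph{one-sided} necks, which are the quotients of $I\times T^2$, with $I$ symmetric about zero, by
\[
\iota(t,x,y)=(-t,-x,y+\pi).
\]
Statements about one-sided necks refer to this double cover.

A \emph{graph structure} $\G$ on $Y$ consists of finitely many disjoint necks and a Seifert fibration on each component of their complement. These components are the \emph{pieces}. The fibration of a piece is generated by a nowhere vanishing vector field $K$, defined up to sign, whose regular orbits have period $2\pi$. Near each side of each neck, $K$ is required to be a constant primitive vector in $\Z^2$.

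Let $g$ be a Riemannian metric and $h$ a smooth nonnegative symmetric 2-tensor on $Y$. The pair $(g,h)$ is \emph{adapted} to $\G$ if the following conditions hold.
\begin{enumerate}
\item[(a)] On each piece, $g$ and $h$ are $K$--invariant and $\ker h=\R K$.
\item[(b)] On a neighborhood of each neck, $g$ is $T^2$--invariant and
\begin{equation}\label{E:h}
h=a(t)\,dt^2+c(t)\,\theta^2.
\end{equation}
Here $a>0$, the function $c\ge0$ vanishes exactly on $I$, and on each side of the neck $\theta$ is a constant 1-form on $T^2$ of Euclidean length one with $\theta(K)=0$.
\end{enumerate}
Adapted pairs exist by a partition of unity argument, and they form a convex set. We always write $g_\e=h+\e^2g$.

For example, if the pieces carry $H^2\times\R$ geometry, one can take $g$ to be the geometric metric and $h$ the hyperbolic metric of the base on arbitrarily large compact parts of the pieces. Every $g_\e$ is then geometric on those parts.

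\section{The $\bar\mu$--invariant}\label{S:mu}

Call a spin structure on a torus \emph{periodic} if a translation invariant framing lifts to it, or equivalently, if the two circle actions given by a basis of $\Z^2$ are both even. This is the only spin structure on $T^2$ which does not bound. Hence $\s$ is not periodic on any separating torus in $Y$.

A piece is called even or odd according to the type of the circle action near a regular fiber. We say that $\s$ is \emph{admissible} for $\G$ if it is not periodic on the tori of any neck, and if the surface underlying the base of every even piece is $S^2$ or $\R P^2$ with finitely many disks removed.

\begin{lemma}\label{L:adm}
If $Y$ is a rational homology sphere, every spin structure is admissible for every graph structure.
\end{lemma}

\begin{proof}
Every torus in $Y$ separates, which gives the first condition. A base not of the stated form contains a two-sided non-separating simple closed curve, and the preimage of that curve would be a non-separating torus.
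\end{proof}

Let $X$ be a plumbing as in the introduction, with edges of either sign, and let $K_v$ generate the rotation of the disks over $S_v$. Near a point of $S_u\cap S_v$ there are coordinates $(xe^{i\alpha},ye^{i\beta})\in\C^2$ in which
\begin{equation}\label{E:corner}
S_u=\{x=0\},\quad S_v=\{y=0\},\quad K_u=\p_\alpha,\quad K_v=\p_\beta.
\end{equation}
Thus $\p X$ has a graph structure with a piece for each vertex and a neck for each edge. We call it a \emph{plumbing structure}.

Conversely, suppose that all pieces of $\G$ are principal circle bundles, and that every neck joins two different pieces whose generators form a basis of $\Z^2$. Then $\G$ is a plumbing structure. To see this, close up each end of a piece by a solid torus whose meridian is the fiber of the adjacent piece, and plumb the associated disk bundles; compare with \cite{N2}.

The complement of $\bigcup S_v$ in $X$ retracts onto $\p X$, so it inherits the spin structure $\s$. This structure extends across $S_v$ exactly when $K_v$ is odd, because the rotation of a disk is an odd action. The Wu class is therefore
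\[
w=\sum_{K_v\text{ even}}[S_v],
\]
and $\s$ is admissible for the plumbing structure if and only if the Wu surfaces are disjoint spheres. This is automatic for a tree of spheres, where all necks separate.

If $Y=\p X$ is a rational homology sphere, then $X$ is plumbed along a tree of spheres, and
\begin{equation}\label{E:mu}
\bar\mu(Y,\s)=\frac18\,(\sign(X)-w\cdot w).
\end{equation}
This number depends only on $(Y,\s)$; see \cite{N} and \cite[Section 1]{Ue2}.

\section{The Dirac operator}\label{S:est}

Throughout this section, $\s$ is admissible for $\G$ and $\|\cdot\|$ is the $L^2$ norm. We estimate $D$ separately on the pieces and on the necks.

\begin{lemma}\label{L:bar}
Let $\Sigma$ be an open subset of $S^2$, with the induced spin structure and an arbitrary metric of finite area. Then every compactly supported spinor satisfies
\[
\|D_\Sigma\,\phi\|^2\ge\frac{4\pi}{\area(\Sigma)}\,\|\phi\|^2.
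\]
\end{lemma}

\begin{proof}
For $\Sigma=S^2$ this is B\"ar's theorem \cite{B}. In general, extend the metric from a neighborhood of the support of $\phi$ to $S^2$. Shrinking it conformally away from the support, we can make the total area exceed $\area(\Sigma)$ by as little as we like.
\end{proof}

Consider a piece on which $K$ is globally defined. An invariant metric has the form $\ell^2\omega^2+k$, where $\ell=|K|$, $\omega(K)=1$, and $k$ is a metric on the base. Write $d\omega=F\vol_k$. Let $e_1,e_2$ be the horizontal lift of a local orthonormal frame, let $e_3=K/\ell$, and normalize Clifford multiplication by $e_1e_2e_3=-1$. Since the vertical part of $[e_1,e_2]$ is $-\ell Fe_3$ and $\nabla_{e_3}e_3=-\operatorname{grad}\log\ell$, the formula for the spin connection gives
\begin{equation}\label{E:split}
\ell^{1/2}D\,\ell^{-1/2}=\ell^{-1}D_V+D_H+\frac14\,\ell F;
\end{equation}
see \cite{AB,A}. Here $D_V=e_3\mathcal L_K$, and $D_H$ is the Dirac operator of the base with derivatives taken along horizontal lifts. The operators $D_V$ and $D_H$ anticommute and are symmetric for the measure $\omega\wedge\vol_k$. With this measure, \eqref{E:split} is unitarily equivalent to $D$.

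All of these operators preserve the weight spaces $\mathcal L_K\psi=in\psi$. The weights lie in $\Z$ for an even action and in $\Z+\frac12$ for an odd one. The anticommutator of $D_H$ and $\ell^{-1}D_V$ is $d(\ell^{-1})\cdot D_V$. For compactly supported $\psi$ of weight $n$, it follows that
\begin{equation}\label{E:weight}
\|(\ell^{-1}D_V+D_H)\psi\|^2\ \ge\ \|D_H\psi\|^2+\int\frac{n^2-|n|\,|d\ell|}{\ell^2}\,|\psi|^2.
\end{equation}

\begin{lemma}\label{L:piece}
Let $(g,h)$ be adapted, let $U$ be a piece whose base has $h$--area at most $A$, and let $E\subset U$ be compact. For all small $\e$, the Dirac operator of $g_\e$ satisfies $\|D\psi\|\ge A^{-1/2}\|\psi\|$ for all $\psi$ supported in $E$. The bound on $\e$ is uniform in compact smooth families of adapted pairs.
\end{lemma}

\begin{proof}
We may assume that $E$ is a union of fibers. Passing to a double cover if necessary, we may also assume that $K$ is globally defined. The base then has area at most $2A$, and it is planar if the piece is even. For the metric $g_\e$, the functions $\ell$, $|d\ell|$ and $\ell F$ are $O(\e)$ on $E$, and $k$ converges to $h$.

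\medskip\noindent\textbf{Odd case:} all weights satisfy $|n|\ge1/2$, so \eqref{E:split} and \eqref{E:weight} give a lower bound of order $1/\e$.

\medskip\noindent\textbf{Even case:} the same argument applies to the nonzero weights. Over the regular part $B^\circ$ of the base, the spinors of weight zero are the spinors of a spin structure on $B^\circ$, and $D_H$ is its Dirac operator.

Let $\gamma$ be a loop around an end of $B^\circ$. The torus over $\gamma$ is either parallel to a neck or bounds a neighborhood of an exceptional fiber, so it is not periodic. The spin structure on $\gamma$ must then be the bounding one, since otherwise the framing of this torus by $K$ and the lift of $\dot\gamma$ would lift to $\s$. Hence the spin structure extends from $B^\circ$ to $S^2$, and Lemma \ref{L:bar} gives
\begin{equation}\label{E:zero}
\|D_H\psi\|^2\ge\frac{4\pi}{\area(k)}\,\|\psi\|^2
\end{equation}
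for invariant spinors vanishing near the exceptional fibers. These fibers have codimension two, so invariant logarithmic cutoffs show that such spinors are $H^1$--dense among the invariant ones. Thus \eqref{E:zero} holds for all compactly supported $\psi$ of weight zero. The resulting lower bound for $D$ is $(2\pi/A)^{1/2}-o(1)$, which exceeds $A^{-1/2}$ for small $\e$.
\end{proof}

The next lemma allows more general tensors $h$ than condition (b) does. This will be needed in Section \ref{S:moves}.

\begin{lemma}\label{L:neck}
Let $J$ be an interval and give $J\times T^2$ a non-periodic spin structure. Let $g$ be a $T^2$--invariant metric and $h$ a smooth tensor of the form \eqref{E:h}, with $c\ge0$ arbitrary and $\theta$ of length one and locally constant on $\{c>0\}$. There is $m>0$, depending only on bounds for $g$, $g^{-1}$, $\p_tg$ and $1/a$, with the following property. If $0<\delta\le1$ and
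\begin{equation}\label{E:thin}
c+\e^2\le m^2\delta^6,\qquad|c'|\le m\sqrt c\qquad\text{on }J,
\end{equation}
then the Dirac operator of $g_\e$ satisfies $\|D\psi\|\ge\delta^{-3}\|\psi\|$ for all $\psi$ with compact support in the interior.
\end{lemma}

\begin{proof}
The flow of the unit normal to the tori commutes with translations. Using it, write $g_\e=ds^2+G_s$, where $G_s$ is flat and $ds/dt\ge\sqrt a$. Let $W$ be the shape operator of the tori. Complete $e_0=\p_s$ to an invariant orthonormal frame $e_0,e_1,e_2$ which is parallel in $s$. In this frame,
\[
D=e_0\left(\p_s+\tfrac12\operatorname{tr}W\right)+e_1\p_{e_1}+e_2\p_{e_2}.
\]
Multiplication by the square root of the area of the tori removes the trace term. Expand spinors in Fourier series. The frequencies $\xi$ lie in $\frac12\Z^2$, and none is zero because the spin structure is not periodic. On the $\xi$--th coefficient, $D$ acts as $e_0(\p_s+A_\xi)$, where
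\[
A_\xi=-i\,e_0\,\bigl(\xi(e_1)e_1+\xi(e_2)e_2\bigr).
\]
This matrix is Hermitian, with $A_\xi^2=|\xi|^2$, the norm being that of $G_s$. Since $[e_0,e_j]=-We_j$, we have $|\p_sA_\xi|\le|W|\,|\xi|$. Integration by parts gives
\begin{equation}\label{E:ode}
\|(\p_s+A_\xi)\psi_\xi\|^2\ \ge\ \int|\xi|\,(|\xi|-|W|)\,|\psi_\xi|^2\,ds.
\end{equation}
The metric on the tori is $c\,\theta^2+\e^2g|_{T^2}$. Therefore, with $C$ depending only on the stated bounds,
\[
|\xi|\ge\frac1{C\sqrt{c+\e^2}},\qquad|W|\le C\left(1+\frac{|c'|}{c+\e^2}\right).
\]
By \eqref{E:thin}, we have $|W|\le2C^2m\,|\xi|$ and $|\xi|\ge(Cm)^{-1}\delta^{-3}$. For small $m$, the factor $|\xi|\,(|\xi|-|W|)$ in \eqref{E:ode} is thus at least $\delta^{-6}$.
\end{proof}

\begin{lemma}\label{L:glue}
Let $\psi$ be an $L^2$ harmonic spinor on a Riemannian spin manifold. Let $\chi_1,\chi_2$ be smooth functions with values in $[0,1]$ such that $|d\chi_i|\le R$, and $\chi_2=1$ wherever $\chi_1\ne1$. Suppose that
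\[
\|D(\chi_1\psi)\|\ge\lambda\,\|\chi_1\psi\|,\qquad\|D(\chi_2\psi)\|\ge\Lambda\,\|\chi_2\psi\|,
\]
where $\lambda>0$ and $\Lambda>R\,(1+R/\lambda)$. Then $\psi=0$.
\end{lemma}

\begin{proof}
We have $D(\chi_i\psi)=d\chi_i\cdot\psi$ and $|d\chi_1|\le R\chi_2$. Hence
\[
\|\psi\|\le\|\chi_1\psi\|+\|\chi_2\psi\|\le\Bigl(1+\frac R\lambda\Bigr)\|\chi_2\psi\|\le\Bigl(1+\frac R\lambda\Bigr)\frac R\Lambda\,\|\psi\|.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:inv}
For every adapted pair and all small $\e$, the Dirac operator of $g_\e$ is invertible. The value of $\Phi(g_\e)$ for small $\e$ depends only on $\G$ and $\s$.
\end{proposition}

We denote this value by $\Phi(\G)$.

\begin{proof}
Let $N_\delta$ be the open $\delta$--neighborhood of the necks, measured in the coordinate $t$. Since $c$ vanishes to infinite order on the necks, $c=O(\delta^7)$ on $N_{3\delta}$, and $M=\sup_{N_{6\delta}}|c''|$ tends to zero with $\delta$. At a point of $N_{3\delta}$, the number $u=-c'(t)/M$ satisfies $|u|\le3\delta$. Taylor's formula gives $0\le c(t+u)\le c(t)-c'(t)^2/(2M)$, that is,
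\begin{equation}\label{E:taylor}
(c')^2\le2Mc.
\end{equation}
For all small $\delta$, we conclude that
\begin{equation}\label{E:slack}
c\le\tfrac13\,m^2\delta^6,\qquad|c'|\le\tfrac12\,m\sqrt c\qquad\text{on }N_{3\delta}.
\end{equation}

Choose cutoff functions of $t$ so that $\chi_1$ vanishes on $N_\delta$ and equals one outside $N_{2\delta}$, while $\chi_2$ equals one on $N_{2\delta}$ and is supported in $N_{3\delta}$. Their differentials are bounded by $R=C/\delta$, with $C$ independent of $\e$ and $\delta$. Let $\lambda=A^{-1/2}$, where $A$ bounds the $h$--areas of all the bases. Note that $\lambda$ does not depend on $\delta$. Fix $\delta$ so small that \eqref{E:slack} holds and $\delta^{-3}>R(1+R/\lambda)$. For small $\e$, Lemma \ref{L:piece} applies outside $N_\delta$ and Lemma \ref{L:neck} applies on $N_{3\delta}$. Lemma \ref{L:glue} then shows that $\ker D=0$.

These choices can be made uniformly along the line segment joining two adapted pairs. Since $\Phi$ is constant on paths with invertible $D$, the second assertion follows.
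\end{proof}

\section{The three moves}\label{S:moves}

We consider the following modifications of a graph structure, and their inverses.

\medskip\noindent\textbf{Erasing a neck:} if the generators on the two sides of a two-sided neck agree up to sign, extend the fibration across the neck. The inverse move inserts a neck along a torus made of regular fibers.

\medskip\noindent\textbf{Splitting a neck:} choose an open interval $I'$ with closure in the interior of $I$, and turn $I'\times T^2$ into a piece, with any primitive vector as $K$. For a one-sided neck, we take $I'$ symmetric, and $K=\pm\p_x$ or $K=\p_y$.

\medskip\noindent\textbf{Refibering a solid torus:} suppose that a piece is a solid torus $\{r<1\}$ with cylindrical coordinates $(r,\phi,z)$ which extend to the coordinates of the adjacent neck, and that $K$ is a multiple of $\p_z+\nu\,\p_\phi$. Replace $\nu$ by any other rational number.

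\begin{lemma}\label{L:moves}
If $\G'$ is obtained from $\G$ by one of these moves and $\s$ is admissible for both, then $\Phi(\G')=\Phi(\G)$.
\end{lemma}

\begin{proof}
We treat the first two moves together. Let $(g,h)$ be adapted to $\G$, and fix $\delta$ as in the proof of Proposition \ref{P:inv}. Let $\theta$ be a constant form of length one annihilating the new generator, and put
\[
h_\sigma=h+\sigma\,b(t)\,\theta^2,\qquad0\le\sigma\le1.
\]
Here $b\ge0$ is smooth and supported in $N_\delta$. For erasing, it is positive on $I$. For splitting, it is positive exactly on $I'$, and even if the neck is one-sided. For $\sigma>0$, the pair $(g,h_\sigma)$ is adapted to $\G'$.

The tensor $h_\sigma$ has the form allowed in Lemma \ref{L:neck}, with $c+\sigma b$ in place of $c$. As in \eqref{E:taylor}, we have $|b'|\le C\sqrt b$. Together with \eqref{E:slack}, this gives
\[
|c'+\sigma b'|\le\left(\tfrac12\,m+C\sqrt\sigma\right)\sqrt{c+\sigma b}\qquad\text{on }N_{3\delta}.
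\]
Hence there is $\sigma_0>0$ such that \eqref{E:thin} holds for all $\sigma\le\sigma_0$ and all small $\e$. Nothing has changed outside $N_\delta$. The proof of Proposition \ref{P:inv} therefore shows that $h_\sigma+\e^2g$ has invertible Dirac operator for all $\sigma\in[0,\sigma_0]$, once $\e$ is small. Comparing $\sigma=0$ with $\sigma=\sigma_0$ gives $\Phi(\G)=\Phi(\G')$.

For the third move, let $\nu$ run through the real interval between the two slopes, and put $\theta_\nu=d\phi-\nu\,dz$. On a neighborhood of $\{r\le1\}$, take
\[
h_\nu=dr^2+c(r)\,\theta_\nu^2,\qquad g_\nu=dr^2+r^2\theta_\nu^2+dz^2,
\]
where $c=r^2$ near zero, $c>0$ on $(0,1)$, and $c=0$ for $r\ge1$. These tensors are smooth at $r=0$. Interpolate across the neck, through $T^2$--invariant tensors, to a pair independent of $\nu$. At the two endpoints we obtain pairs adapted to $\G$ and $\G'$.

On the solid torus, the metric
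\[
h_\nu+\e^2g_\nu=(1+\e^2)\,dr^2+(c+\e^2r^2)\,\theta_\nu^2+\e^2dz^2
\]
is locally the Riemannian product of a disk $\{z=\text{const}\}$ and a line. Thus $D^2$ is the sum of the square of the Dirac operator of the disk and a nonnegative operator. The disks have bounded area, so Lemma \ref{L:bar} gives $\|D\psi\|\ge\lambda\|\psi\|$ for $\psi$ supported in the solid torus, with $\lambda>0$ independent of $\nu$ and of $\e\le1$. Use this in place of Lemma \ref{L:piece} for that piece. Lemma \ref{L:neck} does not require $\theta$ to be rational, so the proof of Proposition \ref{P:inv} gives invertibility for small $\e$, uniformly in $\nu$.
\end{proof}

\begin{lemma}\label{L:reduce}
A graph structure for which $\s$ is admissible can be turned into a plumbing structure by finitely many moves, with $\s$ admissible at every stage.
\end{lemma}

\begin{proof}
Suppose that a base is non-orientable, and choose a M\"obius band in its regular part. Since $Y$ is orientable, the preimage of the band is $(I\times T^2)/\iota$ with $K=\pm\p_x$. Insert a neck along its boundary, and undo a splitting to obtain a one-sided neck. After finitely many such steps, all bases are orientable. Now split every one-sided neck using $K=\p_y$. Each new piece fibers over a disk with two cone points, and all necks are two-sided.

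Next, insert a neck around each exceptional fiber and refiber the resulting solid torus with $\nu=0$. All pieces are now principal circle bundles. By the Euclidean algorithm, any two primitive vectors in $\Z^2$ are joined by a sequence in which consecutive vectors form a basis. We may assume that the sequence has at least one intermediate term. Splitting the necks accordingly gives a plumbing structure.

Every new neck torus is parallel to an old one or separates $Y$, so it is not periodic. Every new piece has a disk, an annulus or a M\"obius band as its base. The old pieces keep their parity, and their bases only lose disks and M\"obius bands. Hence admissibility is preserved.
\end{proof}

\section{The plumbed case}\label{S:plumb}

This section is devoted to the following calculation.

\begin{proposition}\label{P:plumb}
Let $\G$ be the plumbing structure on $\p X$, and let $\s$ be admissible. Then
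\[
\Phi(\G)=-\frac18\,(\sign(X)-w\cdot w).
\]
\end{proposition}

We may assume that every Wu sphere has self-intersection zero. Indeed, blow up a generic point of a Wu sphere $S_v$, with either sign. On the boundary, this inserts a neck around a regular fiber and refibers the solid torus from $\p_z$ to $\p_z\pm\p_\phi$. The action $\p_z$ is even and $\p_\phi$ is odd, so the new vertex is odd. Consequently, $\sign(X)$ and $w\cdot w$ change by the same amount $\pm1$, while $\Phi(\G)$ is unchanged by Lemma \ref{L:moves}. Repeat until $S_v\cdot S_v=0$.

Let $X_0$ be obtained from $X$ by replacing each Wu sphere $S_v$ with its normal circle bundle $M_v=S^2\times S^1$. It is diffeomorphic to the complement of open tubular neighborhoods of the Wu spheres. The spin structure $\s$ extends over $X_0$, and $\sign(X_0)=\sign(X)$ by Novikov additivity. We will construct a metric on $X_0$ for which the index vanishes.

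Let the disk bundles have radial coordinate $r\le2$, and let the coordinates $x,y$ in \eqref{E:corner} range up to $7$. To each edge there corresponds a \emph{corner region}
\[
\min(x,y)\le2,\qquad\max(x,y)\le6,
\]
whose reentrant corner at $(2,2)$ we round off inside $[2,3]^2$. The rest of $X$ consists of the disk bundles $P_v$ over the surfaces $S'_v$ obtained from $S_v$ by removing the disks $\{x<6\}$.

Fix a smooth nondecreasing concave function $\tau$ on $[0,\infty)$ with $\tau(s)=\sin s$ near zero and $\tau(s)=1$ for $s\ge2$. For $\e<1/2$, put
\[
f_v(r)=\e\,\tau(r/\e)\quad\text{if $v$ is odd},\qquad f_v(r)=\e\quad\text{if $v$ is even}.
\]
On a corner region, use the metric
\begin{equation}\label{E:met1}
q+f_u(x)^2d\alpha^2+f_v(y)^2d\beta^2.
\end{equation}
Here $q$ is a metric on the planar domain, independent of $\e$, which is a product near the rounded boundary curve and equals $dx^2+dy^2$ outside $[1,4]^2$. On $P_v$, use the metric
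\begin{equation}\label{E:met2}
(h_v+\e^2k_v)+dr^2+f_v(r)^2\,\omega_v^2.
\end{equation}
Here $h_v$ and $k_v$ are nonnegative tensors on $S'_v$, with $h_v$ positive definite in the interior, and $\omega_v$ is a connection form. For $6\le x\le7$ we require that
\[
h_v=dx^2+c(x)\,d\alpha^2,\qquad k_v=d\alpha^2,\qquad\omega_v=d\beta,
\]
with $c$ vanishing to infinite order at $x=6$. If $v$ is even, we take $\omega_v$ flat, which is possible because $S_v\cdot S_v=0$.

Formulas \eqref{E:met1} and \eqref{E:met2} define a smooth metric on $X_0$ which is a product near the boundary. Let $\hat X$ be the manifold obtained by attaching cylindrical ends. From now on, the corner regions and the $P_v$ include their parts of the ends.

\begin{lemma}\label{L:odd}
There is $C>0$ such that, for all small $\e$, every compactly supported spinor on $\hat X$ which vanishes on the even regions $P_v$ satisfies $\|D\psi\|\ge(C\e)^{-1}\|\psi\|$.
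\end{lemma}

\begin{proof}
We estimate the integrand in the Lichnerowicz formula
\[
\|D\psi\|^2=\int|\nabla\psi|^2+\tfrac14\scal\,|\psi|^2
\]
one orbit at a time. Consider first an odd region $P_u$. Write $f=f_u$ and $K=K_u$, and let $F$ be the curvature of $\omega_u$ relative to the area form of $h_u+\e^2k_u$. It is bounded independently of $\e$. Kosmann's formula \cite{Ko} states that $\nabla_K=\mathcal L_K+\frac14\,dK^\flat\cdot$ on spinors, and here
\[
dK^\flat=2ff'\,dr\wedge\omega_u+f^2d\omega_u.
\]
Since the action is odd, $\|\mathcal L_K\psi\|_O\ge\frac12\|\psi\|_O$ for the $L^2$ norm on any circle orbit $O$. As $|K|=f$, we obtain
\begin{equation}\label{E:orbit}
\|\nabla\psi\|_O\ \ge\ \left(\frac{1-f'}{2f}-\frac{f\,|F|}4\right)\|\psi\|_O.
\end{equation}
The scalar curvature of \eqref{E:met2} is
\[
\scal(h_u+\e^2k_u)-\frac{2f''}f-\frac12\,f^2F^2.
\]
The first term is bounded outside the collars $6\le x\le7$. On the collars it is at least $-|c''|/(c+\e^2)$, which is $o(\e^{-2})$ uniformly, because $c''(6)=0$ and $c>0$ for $x>6$. Combining this with \eqref{E:orbit} gives
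\begin{equation}\label{E:pot}
\int_O|\nabla\psi|^2+\tfrac14\scal\,|\psi|^2\ \ge\ \frac{V(r/\e)-o(1)}{\e^2}\int_O|\psi|^2,
\end{equation}
where
\[
V=\frac{(1-\tau')^2}{4\tau^2}-\frac{\tau''}{2\tau}.
\]
The function $V$ tends to $1/2$ at zero and equals $1/4$ on $[2,\infty)$. It is positive in between, since $\tau'<1$ and $\tau''\le0$ there. Hence $\inf V>0$.

In a corner region, at least one of the two vertices is odd, say $u$. Use $K=\p_\alpha$ and $f=f_u(x)$. The metric $q$ is Euclidean wherever $f_u$ or $f_v$ is not locally constant. Therefore \eqref{E:orbit} holds with $F=0$, and
\[
\scal=\scal(q)-\frac{2f_u''}{f_u}-\frac{2f_v''}{f_v}\ \ge\ \scal(q)-\frac{2f''}f.
\]
This again gives \eqref{E:pot}, with $x$ in place of $r$, and with $V=1/4$ on the outer end. Integration over the orbits completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:plumb}]
The metric induced on $\p X$ has the form $h+\e^2g'$, where $h$ and $g'\ge0$ do not depend on $\e$ and $(h+g',h)$ is adapted to $\G$. It is a constant multiple of
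\[
h+\frac{\e^2}{1-\e^2}\,(h+g').
\]
For small $\e$, its Dirac operator is thus invertible and its value of $\Phi$ is $\Phi(\G)$. Each $M_v$ is the Riemannian product of a 2-sphere and a circle. Its Dirac operator is invertible by Lemma \ref{L:bar}. Both of its $\eta$--invariants vanish, because reflection of the circle reverses the orientation and preserves the spin structure.

Since all boundary operators are invertible, $\ind D^+(X_0)$ equals the $L^2$ index on $\hat X$, and $L^2$ harmonic spinors decay exponentially \cite[Section 3]{APS}. Estimates for compactly supported spinors therefore apply to their cutoffs as well.

For even $v$, the part of $\hat X$ over $\Sigma_v=S_v\setminus\bigcup\{x\le4\}$ is the Riemannian product $\Sigma_v\times S^1\times\R$. The area of $\Sigma_v$ is bounded as $\e\to0$, and its spin structure extends over $S_v$ because $M_v$ is spin. Lemma \ref{L:bar} gives $\|D\psi\|\ge\lambda\|\psi\|$ for spinors supported in these products, with $\lambda>0$ independent of $\e$.

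Let $\chi_1$ be supported in these products, rising from $0$ to $1$ within $4<x<5$ and equal to one on the remainder of them. Let $\chi_2$ equal one outside these products and for $x\le5$, fall to $0$ within $5<x<6$, and vanish on the even $P_v$. Both functions have differentials bounded independently of $\e$. By Lemmas \ref{L:odd} and \ref{L:glue}, there are no $L^2$ harmonic spinors of either chirality on $\hat X$ when $\e$ is small. Hence $\ind D^+(X_0)=0$, and \eqref{E:aps} gives
\[
\Phi(\G)=-\frac18\,\sign(X_0)=-\frac18\,\sign(X).
\]
Since $w\cdot w=0$, this is the required formula.
\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:dirac}}\label{S:proofs}

Let $Y$ be a rational homology sphere with a graph structure $\G$. By Lemma \ref{L:adm}, the spin structure $\s$ is admissible. By Proposition \ref{P:inv}, the Dirac operator of $g_\e$ is invertible and $\Phi(g_\e)=\Phi(\G)$ for small $\e$. Lemmas \ref{L:moves} and \ref{L:reduce} allow us to replace $\G$ by a plumbing structure without changing $\Phi(\G)$. Proposition \ref{P:plumb} and \eqref{E:mu} then give $\Phi(\G)=-\bar\mu(Y,\s)$, which proves Theorem \ref{T:main}.

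In the setting of Theorem \ref{T:dirac}, the spin structure is admissible, so the boundary Dirac operator is invertible for small $\e$. The bundle $L$ and its connection are trivial near $\p X$, and its relative Chern class has square $w\cdot w$. The index theorem of \cite{APS} reads
\[
\Phi(g_\e)=-\ind D^+_L(X)-\frac18\,(\sign(X)-w\cdot w).
\]
The index vanishes by Proposition \ref{P:plumb}. If $\p X$ is a rational homology sphere with an arbitrary graph structure, use Theorem \ref{T:main} instead.

\section{The Seifert fibered case}\label{S:seifert}

We now prove Theorem \ref{T:seifert}. By conformal invariance, we may assume that $g=\omega^2+k$, so that
\[
D=D_V+D_H+F/4.
\]
If $D$ has a kernel, it contains a nonzero spinor $\psi$ of a single weight $n$. By \eqref{E:weight}, we have $|n|\le\sup|F|/4$. This is impossible in the odd case, and forces $n=0$ in the even case.

In the even case, choose a smooth function $\rho>|F|/4$ on $B$ with $\int_B\rho^2\vol_k<4\pi$. Apply \eqref{E:zero} to the metric $\rho^2k$. Its Dirac operator sends $\rho^{-1/2}\psi$ to $\rho^{-3/2}D_H\psi$. Since $D_H\psi=-F\psi/4$, we get
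\[
\frac{4\pi}{\int_B\rho^2}\int_B\rho\,|\psi|^2\ \le\ \int_B\rho^{-1}|D_H\psi|^2\ \le\ \int_B\rho\,|\psi|^2,
\]
a contradiction. Thus $D$ is invertible.

Replacing $k$ by $Tk$ divides both $\sup|F|$ and $\int_BF^2\vol_k$ by $T$. The Dirac operator therefore stays invertible along the path $G_T=\omega^2+Tk$, $T\ge1$. For $T>1$, the metric $G_T$ is a multiple of $k+\e^2g$ with $\e^2=1/(T-1)$, and $(g,k)$ is an adapted pair. Taking $T$ large and applying Theorem \ref{T:main} proves \eqref{E:main} for $g$.

To prove sharpness, we first determine when \eqref{E:main} holds for constant $F$. Note that such an $F$ is nonzero, because $Y$ is a rational homology sphere.

\begin{lemma}\label{L:flow}
Suppose that $F$ is constant. There is a largest $T_0>0$ for which $G_{T_0}$ has a nonzero harmonic spinor, and \eqref{E:main} holds for $G_T$ if and only if $T>T_0$.
\end{lemma}

\begin{proof}
The Dirac operator of $G_T$ is $D_V+T^{-1/2}D_H+F/(4T)$. Since $D_V$ and $D_H$ anticommute, its eigenvalues have the form
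\[
\frac1T\left(\frac F4\pm\sqrt{n^2T^2+\mu^2T}\right),
\]
where $n^2$ and $\mu^2$ are simultaneous eigenvalues of $D_V^2$ and $D_H^2$. They are not both zero, by \eqref{E:zero}. Each branch on which the sign $\pm$ is opposite to that of $F$ crosses zero exactly once, and all of these crossings have the same direction. The other branches never vanish. Crossings do occur, because the spectrum of $D$ is unbounded in both directions.

We have already shown that, for large $T$, there are no crossings and \eqref{E:main} holds. As $T$ decreases, $\Phi(G_T)$ is constant between crossings. It changes by half the dimension of the kernel on reaching a crossing and again on leaving it, always with the same sign.
\end{proof}

The lemma applies to the Thurston metrics on $\Sigma(a_1,\ldots,a_n)$, whose fiber length is a free parameter. It shows that a restriction on this length is needed in \cite[Theorem 1.1]{RS}. For $S^3$, the crossings are Hitchin's harmonic spinors on Berger spheres \cite{H}.

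It remains to give three examples with constant $F$ and $\ker D\ne0$, in which one inequality of Theorem \ref{T:seifert} becomes an equality while the other hypotheses hold. For the first two we use the Weitzenb\"ock formula
\[
D_H^2=\nabla_H^*\nabla_H+\frac\kappa2-FD_V,
\]
where $\kappa$ is the Gauss curvature of $k$ and $\nabla_H$ is the horizontal derivative appearing in $D_H$. Let $Y$ be the unit tangent bundle of an orbifold of constant curvature $\kappa<0$, or a fiberwise cover of it, with the Levi-Civita connection. Use the spin structure of the tautological framing. The spinors which are constant in this framing satisfy $\nabla_H\psi=0$. Hence
\[
D\psi=\Bigl(\frac{\kappa}{2F}+\frac F4\Bigr)\psi,
\]
and they are harmonic when $F^2=-2\kappa$.

\medskip\noindent\textbf{Odd case:} take the unit tangent bundle $\Sigma(2,3,7)$ of the orbifold $S^2(2,3,7)$, with $\kappa=-2$. The action is odd, $|F|=|\kappa|=2$, and $F^2=-2\kappa$.

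\medskip\noindent\textbf{Even case:} take the fiberwise double cover of the unit tangent bundle of $S^2(5,5,5)$, with $\kappa=-8$. The action is even, $|F|=|\kappa|/2=4$, and $F^2=-2\kappa$, while $\int_BF^2\vol_k=8\pi/5$.

For the integral bound, take the circle bundle of Euler number $p\ge9$ over the round sphere of area $\pi p^2/16$, with constant $F$ and the pulled back spin structure. Then $|F|=32/p<4$ and $\int_BF^2\vol_k=64\pi$. The Dirac operator of this sphere has eigenvalues $\pm8/p=\pm|F|/4$, so $Y$ has an invariant harmonic spinor.

\medskip
By Lemma \ref{L:flow}, the identity \eqref{E:main} fails in all three examples. This finishes the proof of Theorem \ref{T:seifert}.

\end{document}
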